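\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Hs}{\mathcal{H}}

\begin{document}
\title{Superquadratic Markov FBSDEs without Malliavin calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kupper, Luo and Tangpi showed that a multidimensional coupled Markovian FBSDE is uniquely solvable in short time, whatever the growth of its generator in the control variable. We deduce this from a single $L^2$ estimate. The estimate gives a contraction, and it bounds the control process once the noise is switched off on a time interval. We also prove their global theorem for diagonal generators, by a coupling and without pasting. One of their hypotheses turns out to be unnecessary in both results.

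\medskip\noindent
\emph{Keywords:} Markovian FBSDE, superquadratic growth, reflection coupling.\\
\emph{AMS classification:} 60H10, 60H30.
\end{abstract}

\section{Introduction}

Let $W$ be a $d$-dimensional Brownian motion. This paper concerns the forward-backward system
\begin{equation}\label{fbsde}
\begin{cases}
X_t=x+\int_0^t b_r(X_r,Y_r)\,dr+\int_0^t\sigma_r\,dW_r,\\[2pt]
Y_t=h(X_T)+\int_t^T g_r(X_r,Y_r,Z_r)\,dr-\int_t^T Z_r\,dW_r,\qquad t\in[0,T],
\end{cases}
\end{equation}
with deterministic coefficients, a vector-valued $Y$, and a generator $g$ that is only locally Lipschitz in $z$. Kupper, Luo and Tangpi \cite{KLT} proved that it has a unique solution with bounded $Z$ when $T$ is small. They smooth the coefficients, solve a superquadratic BSDE at each stage of a Picard scheme, bound the Malliavin derivatives of all iterates, and then remove the smoothing.

After truncating $g$, the difficulty is to bound $Z$. We do so by comparing the solution with that of the same system in which $\sigma$ is set to zero on an interval $[s,t]$. The second solution does not depend on the noise in that interval, so its control vanishes there. Hence the estimate that makes the Picard map a contraction also bounds $\int_s^t|Z_r|^2dr$, conditionally on the past, by a multiple of $t-s$. This is the required bound. The tools are martingale representation, It\^o's isometry and Banach's fixed point theorem. Nothing is differentiated or smoothed, and no decoupling field is constructed.

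For diagonal generators and non-degenerate $\sigma$, a global result is also stated in \cite{KLT}. We prove it on the whole interval at once, by coupling two solutions so that half of the noise is shared and half is reflected. The shared half absorbs the dependence of $g$ on $z$, and the reflected half brings the forward processes together.

Short-time contraction for FBSDEs goes back to Antonelli \cite{Ant}, and taking the finite variation part as the unknown is in the spirit of Liang, Lyons and Qian \cite{LLQ}. Truncation combined with a bound on $Z$ is the method of Richou \cite{Ric} and of Cheridito and Nam \cite{CN}. Another route to such a bound is to construct a decoupling field, prove that it is Lipschitz, and transfer this property to $Z$; see Delarue \cite{Del} and Fromm and Imkeller \cite{FI}. The idea closest to ours is due to Geiss and Ylinen \cite{GY}, who estimate $Z$ on an interval by resampling the Brownian increments there. Zhou \cite{Zhou} extended their method to coupled Lipschitz FBSDEs. Deleting the increments instead lets us stay on the given probability space and dispense with their transference theorems.

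Reflection coupling is due to Lindvall and Rogers \cite{LR}. Mixtures of it with synchronous coupling appear in Eberle \cite{Ebe}, and Song \cite{Song} applied coupling to gradient estimates for BSDEs. Our global estimate is a probabilistic form of the Ishii--Lions method \cite{IL}; compare Porretta and Priola \cite{PP}. Changing the measure separately in each component is the usual device for diagonal generators \cite{HT,KLT}, and passing between FBSDEs and BSDEs by Girsanov's theorem is also known, see Nam \cite{Nam}. The journal version \cite{KLT2} and Hua and Luo \cite{HL} obtain global solutions under monotonicity conditions, which we do not impose. All our references to statements of Kupper, Luo and Tangpi are to the preprint \cite{KLT}.

Section \ref{sec:main} states the two theorems. Section \ref{sec:trunc} contains the basic estimate and the bound on $Z$. The local theorem follows in Section \ref{sec:local}, and the global one is proved in Section \ref{sec:global}.

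\section{Main results}\label{sec:main}

Let $(\F_t)_{t\in[0,T]}$ be the augmented filtration of $W$, and let $|\cdot|$ be the Euclidean norm of vectors and matrices. We write $\Ss^2$ for the continuous adapted processes with $E\sup_t|X_t|^2<\infty$, and $\Hs^2$ for the predictable processes with $E\int_0^T|Z_t|^2dt<\infty$. A \emph{solution} is a triple $(X,Y,Z)\in\Ss^2\times\Ss^2\times\Hs^2$ with values in $\R^m\times\R^l\times\R^{l\times d}$ that satisfies \eqref{fbsde}. Bounds on $Z$ hold $P\otimes dt$-almost everywhere. This is how we read $Z\in\Ss^\infty$ in \cite{KLT}, since $Z$ need not be continuous when $\sigma$ is not.

The coefficients are Borel functions. The following conditions involve nonnegative constants $k_i,\lambda_i$ and a nondecreasing function $\rho:\R_+\to\R_+$, and are required for all values of the arguments.
\begin{itemize}
\item[(A1)] $|b_t(x,y)-b_t(x',y')|\le k_1|x-x'|+k_2|y-y'|$ and $|b_t(x,y)|\le\lambda_1(1+|x|+|y|)$.
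\item[(A2)] $|\sigma_t|\le\lambda_2$.
\item[(A3)] $|h(x)-h(x')|\le k_5|x-x'|$.
\item[(A4)] $g_\cdot(0,0,0)\in L^2([0,T])$ and, with $M:=4\lambda_2k_5\sqrt{dl}$,
\begin{align*}
|g_t(x,y,z)-g_t(x',y,z)|&\le k_3|x-x'|\qquad\text{whenever }|z|\le M,\\
|g_t(x,y,z)-g_t(x,y',z')|&\le k_4|y-y'|+\rho(|z|\vee|z'|)\,|z-z'|.
\end{align*}
\end{itemize}

\begin{theorem}\label{thm:local}
Suppose that (A1)--(A4) hold with $k_5>0$, and put
\[
\kappa:=k_1+k_2k_5+\frac{k_3}{k_5}+k_4,\qquad C:=\frac1{4\kappa+16\rho(M)^2}\in(0,\infty].
\]
If $T\le C$, then \eqref{fbsde} has exactly one solution with bounded $Z$. It satisfies $|Z|\le2\lambda_2k_5\le M$.
\end{theorem}

This is \cite[Theorem 2.1]{KLT}, with a dimension-free bound on $Z$. We have dropped continuity in time and the condition (A5) of that paper on mixed second differences of $g$. For the global result, (A4) is replaced by a diagonal condition, in which $z^i$ is the $i$-th row of $z$.
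\begin{itemize}
\item[(A4')] For $i=1,\dots,l$,
\[
|g^i_t(x,y,z)-g^i_t(x',y',z')|\le k_3|x-x'|+k_4|y-y'|+\rho(|z|\vee|z'|)\,|z^i-z'^i|.
\]
\end{itemize}

\begin{theorem}\label{thm:global}
Suppose that (A1)--(A3) and (A4') hold, and that, with $\lambda_3>0$,
\begin{equation}\label{glob}
\begin{aligned}
|b_t(x,y)|&\le\lambda_1(1+|y|),&\qquad \langle x,\sigma_t\sigma_t^*x\rangle&\ge\lambda_3|x|^2,\\
|g_t(x,y,z)|&\le\lambda_4\big(1+|y|+\rho(|z|)|z|\big),& |h(x)|&\le\lambda_5 .
\end{aligned}
\end{equation}
Then for every $T>0$ the system \eqref{fbsde} has exactly one solution with bounded $Z$.
\end{theorem}

This is \cite[Theorem 2.2]{KLT}, again without (A5).

\begin{remark}
The statement of \cite[Theorem 2.1]{KLT} mentions neither the dependence of $C$ on $\rho(M)$ nor the condition $k_5>0$. Both are present in its proof, which requires $T\le\log 2/(2k_4+\rho(M)^2+1)$ and $T\le k_5^2/k_3^2$, and both are necessary.

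(i) Take $m=d=1$, $\R^l=\mathbb C$, $b=0$, $\sigma=1$, $h(x)=e^{\mathrm{i}ax}/a$ and $g=-\mathrm{i}az$ with $a>0$. Only $\rho\equiv a$ varies with $a$. The solution is $Y_t=h(X_t)e^{a^2(T-t)/2}$, $Z=\mathrm{i}aY$. Thus $|Z_t|=e^{a^2(T-t)/2}$, and the bound $M$ fails once $a^2T>2\log M$.

(ii) If $k_5=0$, then $M=0$, and the assertion is false when $k_3\lambda_2>0$. Indeed, $b=h=0$, $\sigma=\lambda_2$ and $g=k_3x$ give $Z_t=k_3\lambda_2(T-t)$. In the remaining cases with $k_5=0$, our proof applies with $M=0$ and with $k_5$ replaced by $1$ (if $\lambda_2=0$) or by an arbitrarily small positive number (if $k_3=0$).
\end{remark}

\section{FBSDEs with a bounded control process}\label{sec:trunc}

In this section (A1)--(A4) hold with $k_5>0$. Fix a starting time $t_0<T$ and an initial value $\zeta\in L^2(\F_{t_0})$. Our unknown is the pair of drifts. Let $\mathcal B$ be the Banach space of predictable $\R^m\times\R^l$-valued processes $p=(\beta,\gamma)$ on $[t_0,T]$ for which
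\[
\|p\|:=\Big\|\int_{t_0}^T\big(k_5|\beta_r|+|\gamma_r|\big)\,dr\Big\|_{L^2}<\infty .
\]
A pair $p\in\mathcal B$ and a volatility $\sigma$ \emph{generate} a unique triple $(X,Y,Z)\in\Ss^2\times\Ss^2\times\Hs^2$ through
\[
X_t=\zeta+\int_{t_0}^t\beta_r\,dr+\int_{t_0}^t\sigma_r\,dW_r,\qquad
Y_t=h(X_T)+\int_t^T\gamma_r\,dr-\int_t^TZ_r\,dW_r .
\]
Here $Z$ is the integrand in the martingale representation of $\xi:=h(X_T)+\int_{t_0}^T\gamma_r\,dr$. For $A\in\F_{t_0}$ we write $\|p\|_A:=\|1_Ap\|$, and $\|V\|_A:=\|1_AV\|_{L^2}$ for a random variable $V$.

\begin{lemma}\label{lem:est}
Let $(p,\sigma)$ and $(p',\sigma')$ generate $(X,Y,Z)$ and $(X',Y',Z')$ from the same $\zeta$. Denote differences by $\Delta$, so that $\Delta b=b(X,Y)-b(X',Y')$. For $A\in\F_{t_0}$ put
\[
D:=\|\Delta p\|_A+k_5\Big(P(A)\int_{t_0}^T|\Delta\sigma_r|^2dr\Big)^{1/2}.
\]
Then $E\big[1_A\int_{t_0}^T|\Delta Z_r|^2dr\big]\le D^2$, and every $\ell\in L^2([t_0,T];\R_+)$ satisfies
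\begin{equation}\label{est}
\Big\|\int_{t_0}^T\big(k_5|\Delta b_r|+k_3|\Delta X_r|+k_4|\Delta Y_r|+\ell_r|\Delta Z_r|\big)\,dr\Big\|_A\le\big(\kappa(T-t_0)+\|\ell\|_{L^2}\big)D.
\end{equation}
\end{lemma}

\begin{proof}
It\^o's isometry gives $k_5\|\Delta X_t\|_A\le D$. By (A3),
\[
\Big|\Delta Y_t+\int_t^T\Delta Z_r\,dW_r\Big|\le\int_{t_0}^T\big(k_5|\Delta\beta_r|+|\Delta\gamma_r|\big)\,dr+k_5\Big|\int_{t_0}^T\Delta\sigma_r\,dW_r\Big|.
\]
The two terms on the left are orthogonal on $A$, so
\[
\|\Delta Y_t\|_A^2+E\Big[1_A\int_t^T|\Delta Z_r|^2dr\Big]\le D^2\qquad\text{for all }t\in[t_0,T].
\]
Now \eqref{est} follows from (A1) and the inequalities of Minkowski and Cauchy--Schwarz.
\end{proof}

\begin{proposition}\label{prop:bound}
If $T-t_0\le C$, then the system \eqref{fbsde} on $[t_0,T]$ with $X_{t_0}=\zeta$ has a solution with $|Z|\le2\lambda_2k_5$.
\end{proposition}

\begin{proof}
\emph{Step 1: Truncation.} Let $\Pi$ be the projection onto the ball $\{|z|\le M\}$. Define $\Phi_\sigma:\mathcal B\to\mathcal B$ by
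\[
\Phi_\sigma(p):=\big(b(X,Y),\,g(X,Y,\Pi Z)\big),
\]
where $(X,Y,Z)$ is generated by $(p,\sigma)$. Its fixed points correspond to the solutions of the \emph{truncated system}, whose generator is $g(x,y,\Pi z)$. The map $\Pi$ is $1$-Lipschitz, and $\kappa(T-t_0)+\rho(M)\sqrt{T-t_0}\le\frac12$. Hence (A4) and \eqref{est} with $\ell\equiv\rho(M)$ give
\begin{equation}\label{half}
\|\Phi_\sigma(p)-\Phi_{\sigma'}(p')\|_A\le D/2 .
\end{equation}
Taking $\sigma'=\sigma$ and $A=\Omega$, we see that $\Phi_\sigma$ is a contraction. So the truncated system has a unique solution $(X,Y,Z)$.

\emph{Step 2: Switching off the noise.} Fix $t_0\le s<t\le T$. We restart at time $s$, that is, we use the above with $(s,X_s)$ in place of $(t_0,\zeta)$. Let $(X',Y',Z')$ solve the truncated system on $[s,T]$ with initial value $X_s$ and volatility $\sigma':=\sigma1_{(t,T]}$. We claim that
\begin{equation}\label{vanish}
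Z'=0\quad\text{on }[s,t].
\end{equation}
For $r\in[s,T]$, let $\G_r$ be generated by $\F_s$ and the increments $W_v-W_t$, $t\le v\le r$. These increments form a Brownian motion independent of $\F_s$. By martingale representation, every $\xi\in L^2(\G_T)$ therefore equals $E[\xi\,|\,\F_s]$ plus the stochastic integral over $(t,T]$ of a $\G$-predictable process. Consequently, if $p$ is $\G$-predictable, then so is the triple generated by $(p,\sigma')$, and its control vanishes on $[s,t]$. In particular $\Phi_{\sigma'}(p)$ is again $\G$-predictable. Thus all Picard iterates started from $p=0$ have controls vanishing on $[s,t]$. These controls converge to $Z'$ in $\Hs^2$ by Lemma \ref{lem:est}, which proves \eqref{vanish}.

Now compare the two solutions on $A\in\F_s$. Their drifts are fixed points of $\Phi_\sigma$ and $\Phi_{\sigma'}$, so \eqref{half} yields $D\le D/2+k_5\lambda_2\sqrt{P(A)(t-s)}$. By \eqref{vanish} and Lemma \ref{lem:est},
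\[
E\Big[1_A\int_s^t|Z_r|^2dr\Big]\le D^2\le(2\lambda_2k_5)^2\,P(A)\,(t-s).
\]
The rectangles $A\times(s,t]$ form a semiring that generates the predictable $\sigma$-algebra on $\Omega\times(t_0,T]$. This inequality between finite measures therefore extends to all predictable sets, and $|Z|\le2\lambda_2k_5\le M$. Hence $\Pi Z=Z$, and $(X,Y,Z)$ solves the original system.
\end{proof}

\section{Proofs of the main results}

\subsection{Proof of Theorem \ref{thm:local}}\label{sec:local}

Existence and the bound on $Z$ are Proposition \ref{prop:bound} with $t_0=0$.

For uniqueness, let $(X',Y',Z')$ be any solution with $|Z'|\le R$, where $R\ge M$. Choose $\delta>0$ with $\rho(R)\sqrt\delta\le\frac14$. Suppose that $|Z'|\le M$ on $[t,T]$, which is trivially true for $t=T$, and put $t_0:=(t-\delta)^+$. Let $(X,Y,Z)$ be the solution on $[t_0,T]$ that Proposition \ref{prop:bound} provides for $\zeta=X'_{t_0}$. Since $|Z|\le M$, condition (A4) gives
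\[
|g(X,Y,Z)-g(X',Y',Z')|\le k_3|\Delta X|+k_4|\Delta Y|+\ell\,|\Delta Z|,\qquad \ell:=\rho(M)+\rho(R)1_{[t_0,t]}.
\]
Both triples are generated by their own drifts, so \eqref{est} with $A=\Omega$ yields $D\le(\frac12+\frac14)D$. Thus they coincide, and $|Z'|\le M$ on $[t_0,T]$. After finitely many repetitions $t_0=0$, and $(X',Y',Z')$ is the solution constructed above. \qed

\subsection{Proof of Theorem \ref{thm:global}}\label{sec:global}

We use the following consequence of Girsanov's theorem twice.

\begin{lemma}\label{lem:gir}
Let $(B,B')$ be a Brownian motion. Let $V$ be a bounded real It\^o process on $[t,T]$, with $V_t$ deterministic and
\[
dV=-F\,ds+U\,dB+U'\,dB',\qquad F\le a+c|U|,
\]
where $c$ is a constant and $a\ge0$ is predictable. Then there is a probability $Q\sim P$ under which $B'$ is still a Brownian motion and $V_t\le E^Q[V_\tau+\int_t^\tau a_s\,ds]$ for all $[t,T]$-valued stopping times $\tau$.
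\end{lemma}

\begin{proof}
Let $Q$ have density $\mathcal E\big(\int_t^\cdot c\,U|U|^{-1}dB\big)_T$, with $0/0=0$. Under $Q$ the drift of $V$ is $c|U|-F\ge-a$. Localize, and pass to the limit by bounded and monotone convergence.
\end{proof}

Put $\sigma_t^+:=\sigma_t^*(\sigma_t\sigma_t^*)^{-1}$ and $\theta_t(x,y):=\sigma_t^+b_t(x,y)$. Then $\sigma_t\sigma_t^+$ is the identity, and $\sigma_t^+$ has operator norm at most $\lambda_3^{-1/2}$. By (A4'), $g^i$ depends on $z$ only through $z^i$. Given $R>0$, let $\Pi$ now denote the projection onto the ball of radius $R$, and define
\[
f^i_t(x,y,z):=g^i_t(x,\Pi y,\Pi z^i)+(\Pi z^i)\,\theta_t(x,\Pi y).
\]
The function $f$ is bounded, and it is Lipschitz in $(x,y,z)$ with a constant $c$ that depends on $R$. For a $d$-dimensional Brownian motion $\widetilde W$ in an arbitrary filtration, and a starting point $(t,x)$, consider the decoupled equation
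\begin{equation}\label{dec}
X_s=x+\int_t^s\sigma_r\,d\widetilde W_r,\qquad Y_s=h(X_T)+\int_s^Tf_r(X_r,Y_r,Z_r)\,dr-\int_s^TZ_r\,d\widetilde W_r .
\end{equation}
We recall the standard facts on Lipschitz BSDEs \cite[Sections 2.1 and 4.1]{EPQ}. Equation \eqref{dec} has a unique solution $(Y,Z)\in\Ss^2\times\Hs^2$, and it is adapted to the filtration of $\widetilde W$. Moreover $Y_s=u(s,X_s)$, where $u$ is a Borel function determined by $\sigma,f,h$ that is Lipschitz in $x$ uniformly in $s$. The function $u$ is bounded because $f$ and $h$ are. Our task is to obtain bounds that do not depend on $R$.

\medskip
\emph{Step 1: A bound on $u$.} We have $|f^i|\le\lambda_4(1+|y|)+c|z^i|$. Lemma \ref{lem:gir}, applied to $V=\pm Y^i$ and $\tau=T$, gives
\[
\|u(t,\cdot)\|_\infty\le\sqrt l\Big(\lambda_5+\lambda_4\int_t^T\big(1+\|u(s,\cdot)\|_\infty\big)\,ds\Big).
\]
By Gronwall's inequality, $|u|\le K:=\sqrt l(\lambda_5+\lambda_4T)e^{\sqrt l\lambda_4T}$. Hence $|\theta(X,\Pi Y)|\le\Theta:=\lambda_1(1+K)/\sqrt{\lambda_3}$ along every solution of \eqref{dec}.

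\medskip
\emph{Step 2: From $u$ to $Z$.} Fix $\mu>0$, independent of $R$, such that
\begin{equation}\label{mu}
\sqrt l\Big(\frac{k_4}{\mu}+\frac{4\Theta\lambda_2}{\sqrt{\lambda_3\mu}}\Big)\le\frac12 .
\end{equation}
Let $\Lambda$ be the least number $\ge1$ such that, for every $s$, the function $u(s,\cdot)$ is Lipschitz with constant $L_s:=\Lambda e^{\mu(T-s)}$. On an interval $[s,s']$ of length at most $(8c+16c^2)^{-1}$, apply Proposition \ref{prop:bound} with zero forward drift, generator $f$, terminal function $u(s',\cdot)$ and initial value $X_s$. By uniqueness for Lipschitz BSDEs, the solution it provides is that of \eqref{dec}. So $|Z|\le2\lambda_2L_{s'}$ on $[s,s']$. Since $L$ decreases,
\begin{equation}\label{ZL}
|Z_s|\le2\lambda_2L_s\qquad\text{on }[t,T].
\end{equation}

\emph{Step 3: A bound on $\Lambda$.} Fix $t<T$ and $x\ne x'$, and put
\[
e:=\frac{x-x'}{|x-x'|},\qquad v_s:=\frac{\sigma_s^+e}{|\sigma_s^+e|}.
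\]
Then $\sigma_sv_s=\alpha_se$ with $\sqrt{\lambda_3}\le\alpha_s\le\lambda_2$. Take independent $d$-dimensional Brownian motions $B,B'$. Let $(X,Y,Z)$ and $(X',Y',Z')$ solve \eqref{dec} from $(t,x)$ and $(t,x')$, driven respectively by the Brownian motions with increments
\[
\frac{dB+dB'}{\sqrt2}\qquad\text{and}\qquad\frac{dB+(I-2vv^*)\,dB'}{\sqrt2}.
\]
Their forward components differ by
\[
\Delta X_s=\eta_se,\qquad \eta_s:=|x-x'|+\sqrt2\int_t^s\alpha_rv_r^*\,dB'_r .
\]
Let $\tau$ be the first zero of $\eta$, or $T$ if there is none. Under any probability $Q$ for which $B'$ is a Brownian motion, $\eta$ is a deterministically time-changed Brownian motion with variance at least $2\lambda_3(s-t)$ at time $s$. Optional stopping and the reflection principle give
\begin{equation}\label{hit}
E^Q[\eta_{s\wedge\tau}]=|x-x'|,\qquad Q(\tau>s)\le\frac{|x-x'|}{\sqrt{\pi\lambda_3(s-t)}},\qquad t<s\le T.
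\end{equation}

Consider $V=\pm\Delta Y^i$. Its integrand with respect to $B$ is $\pm\Delta Z^i/\sqrt2$. We have $|\Delta Y_s|\le L_s|\eta_s|$, for all $s$ simultaneously by continuity. Hence $V_\tau=0$ if $\tau<T$, and $|V_\tau|\le k_5\eta_\tau$ in all cases. By (A4'), Step 1 and \eqref{ZL},
\[
|f^i_s(X_s,Y_s,Z_s)-f^i_s(X'_s,Y'_s,Z'_s)|\le(k_3+k_4L_s)|\eta_s|+4\Theta\lambda_2L_s+c|\Delta Z^i_s| .
\]
Lemma \ref{lem:gir} removes the last term, the only one that involves $c$. Together with \eqref{hit} it yields
\[
\frac{|u^i(t,x)-u^i(t,x')|}{|x-x'|}\le k_5+k_3T+\int_t^T\Big(k_4+\frac{4\Theta\lambda_2}{\sqrt{\pi\lambda_3(s-t)}}\Big)L_s\,ds .
\]
Since $L_s=L_te^{-\mu(s-t)}$, condition \eqref{mu} shows that $u(t,\cdot)$ is Lipschitz with constant $\sqrt l(k_5+k_3T)+L_t/2$. This also holds for $t=T$. By the minimality of $\Lambda$,
\[
\Lambda\le\Lambda_0:=1+2\sqrt l\,(k_5+k_3T).
\]
Thus \eqref{ZL} gives $|Z|\le\bar M:=2\lambda_2\Lambda_0e^{\mu T}$, whatever the value of $R$.

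\medskip
\emph{Step 4: Existence.} Take $R\ge K\vee\bar M$, and let $X$ be the strong solution of the Lipschitz SDE
\begin{equation}\label{sde}
dX_t=b_t(X_t,u(t,X_t))\,dt+\sigma_t\,dW_t,\qquad X_0=x.
\end{equation}
The process $\widetilde W:=W+\int_0^\cdot\theta_r(X_r,u(r,X_r))\,dr$ has bounded drift, so it is a Brownian motion under an equivalent measure. Moreover $dX=\sigma\,d\widetilde W$. Let $(Y,Z)$ be the corresponding solution of \eqref{dec}. Then $Y=u(\cdot,X)$, $|Y|\le R$ and $|Z|\le\bar M\le R$, so that $f(X,Y,Z)=g(X,Y,Z)+Z\theta(X,Y)$. Written in terms of $W$, equation \eqref{dec} is \eqref{fbsde}.

\medskip
\emph{Step 5: Uniqueness.} If a solution of \eqref{fbsde} has bounded $Z$, then $|g(X,Y,Z)|$ is at most a constant times $1+|Y|$. Gronwall's inequality for $s\mapsto E[\,|Y_s|\mid A]$ on $[t,T]$, with $A\in\F_t$ of positive probability, shows that $Y$ is bounded. Given two such solutions, choose $R$ larger than the bounds on $Y$ and $Z$ for both. Each then solves \eqref{dec} with $\widetilde W=W+\int_0^\cdot\theta_r(X_r,Y_r)\,dr$ under an equivalent measure. Hence each satisfies $Y=u(\cdot,X)$, with the same $u$, and so \eqref{sde}. The two solutions therefore have the same $X$, the same $Y$, and consequently the same $Z$. \qed

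\begin{remark}
The Lipschitz constant $K_5$ obtained for the decoupling field in \cite[Section 4.2]{KLT} does not depend on $\sigma$. No such bound is possible, so Step 3 also closes a gap in that argument. Take $d=l=m=1$, $T=2$, $b=y$, $g=0$, $\sigma=\varepsilon$ and $h(x)=\max(-1,\min(x,1))$. If the fields $u^\varepsilon$ were Lipschitz uniformly in $\varepsilon$, then $|Z|=O(\varepsilon)$ as in Step 2, and $Y$ would become constant in time as $\varepsilon\to0$. A limit point $y$ of $u^\varepsilon(0,\cdot)$ would be bounded and continuous, with $y(x)=h(x+2y(x))$. Then $x\mapsto x+2y(x)$ would be a surjective right inverse of $w\mapsto w-2h(w)$. But the latter map is not injective, since it vanishes at $0$ and $2$.
\end{remark}

\end{document}
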